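# Wrinkling and folding thresholds of a growing circular hyperelastic plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a thin incompressible neo-Hookean disc of unit radius and thickness $2h$ that grows by a factor $\lambda$ on a Winkler foundation of stiffness $\beta$. Combined radial and circumferential growth is treated in three-dimensional finite elasticity. We prove that the flat state becomes linearly unstable at $\lambda-1\simeq\sqrt{\beta h/27}$, and we find the threshold of each circumferential mode. We then prove that the flat state stops minimising the energy when $\lambda-1$ is of order $\min\{(\beta h)^{1/2},\beta^{1/8}h^{5/8}\}$. The two thresholds agree asymptotically if $\beta^3\ll h$. If $h\ll\beta^3$, an overturned ring fold has lower energy long before wrinkles can appear. For purely radial growth, we show in Föppl–von Kármán theory that buckling is localised near the centre and that its threshold is reduced by a logarithmic factor.

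## 1 Introduction

Thin tissues that grow under confinement develop compressive stress, which they release by wrinkling or folding. Growth is commonly described by the multiplicative decomposition of Rodriguez et al. (1994). Dervaux et al. (2009) combined it with Föppl–von Kármán (FvK) theory, and Wang et al. (2018) with a consistent finite-strain plate theory. Mehta et al. (2021) applied the latter to a neo-Hookean disc on a Winkler foundation and computed the critical growth factor numerically. For combined growth they reported that higher circumferential modes buckle first at every thickness. Mehta et al. (2022) extended the computations to annuli. De Coster et al. (2015) solved the buckling eigenvalue problem of a uniformly compressed, clamped Kirchhoff disc on a foundation. All these thresholds concern infinitesimal disturbances.

A linearly stable state need not have the least energy, as Tsien (1942) stressed for shells. Pocivavsek et al. (2008) studied the passage from wrinkles to folds in supported films. In one-dimensional models, Démery et al. (2014) analysed long self-contacting folds, and Oshri and Diamant (2017) obtained the state diagram of a compressible sheet. Kohn and Nguyen (2013) proved an energy scaling law for an FvK film on a substrate. Grabovsky and Truskinovsky (2007) and Lecumberry and Müller (2009) derived buckling criteria for slender bodies from three-dimensional elasticity. We know of no result that locates the load at which a flat plate on a foundation ceases to minimise the three-dimensional energy.

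Here we determine the order of that load for the disc of Mehta et al. (2021) under combined growth (Theorem 3). The lower bound covers every deformation of finite energy, with no symmetry, smallness or kinematic assumption. It has the sharp constant when $\beta^3\ll h$. We also replace the numerical linear thresholds by proved thin-plate formulas for both growth laws (Theorems 1 and 2). This corrects the principal solution for radial growth and the ordering of modes for combined growth.

Section 2 sets up the energy and the thickness reduction. Section 3 treats the two growth laws, and Section 4 concludes. The two longer proofs are in the appendices.

### 1.1 Notation

$D$ is the unit disc, with polar coordinates $(r,\theta)$, and $\oint$ is integration over $\partial D$. The norm of $L^p(D)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. The operators $\nabla$, div and $\Delta$ are two-dimensional, while Grad and Div are three-dimensional. A prime denotes the in-plane part of a vector or the upper left $2\times2$ block of a tensor. The letters $c,C$ denote positive absolute constants, and $f\asymp g$ means $cg\le f\le Cg$.

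## 2 Governing energy for a growing circular plate

We scale lengths by the radius $R_0$ and stresses by the neo-Hookean constant $C_0$. A foundation of modulus $K_0$ then has stiffness $\beta=K_0R_0/C_0$. The plate occupies $D\times(0,2h)$, with the face $Z=0$ on the foundation. Write $\mathbf F=\mathbf{AG}$, with growth tensor $\mathbf G$, $J_G=\det\mathbf G$ and $\det\mathbf A=1$. If $z$ is the deformed height, the energy is

$$\psi=\int_D\int_0^{2h}J_G\,W(\mathbf A)+\frac\beta2\int_D J_G\,z(\cdot,0)^2,\qquad W(\mathbf A)=|\mathbf A|^2-3. \tag{2.1}$$

The last term is the potential of the Winkler traction used by Mehta et al. (2021). The springs act vertically on material points, in both tension and compression, and do not form an obstacle.

We set

$$\tau=(3\beta h)^{1/4},\qquad \ell_0=\frac{2h}{\tau},\qquad \delta_0=\frac23\tau^2,\qquad \vartheta_0=\frac{\tau}{\sqrt{\ell_0}}=\Big[\frac{27\beta^3}{16h}\Big]^{1/8}. \tag{2.2}$$

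The wrinkle wavelength is $2\pi\ell_0$. **Throughout, $\tau$ and $\ell_0$ are below a small absolute constant.** This means $h^3\ll\beta\ll1/h$, and includes every fixed $\beta$ when $h$ is small.

### 2.1 Specialisation to two dimensions

The principal stretches of $\mathbf A$ have product 1 and hence sum at least 3. It follows that

$$W(\mathbf A)\ge\operatorname{dist}^2(\mathbf A,SO(3)). \tag{2.3}$$

If $\det(\mathbf I+\mathbf H)=1$ and $|\mathbf H|\le1$, then $2\operatorname{tr}\mathbf H=\operatorname{tr}(\mathbf H^2)+O(|\mathbf H|^3)$. Therefore

$$W(\mathbf I+\mathbf H)=2|\operatorname{sym}\mathbf H|^2+O(|\mathbf H|^3)\ge Q(\mathbf H')-C|\mathbf H|^3, \tag{2.4}$$

where $Q(\mathbf B)=2|\operatorname{sym}\mathbf B|^2+2(\operatorname{tr}\mathbf B)^2$.

On a slab $\Omega=D\times(0,t)$ we use two thickness moments,

$$\bar f=\frac1t\int_0^tf\,dx_3,\qquad \langle f\rangle=\frac{12}{t^3}\int_0^t\Big[x_3-\frac t2\Big]f\,dx_3=\frac6{t^3}\int_0^tx_3[t-x_3]\,\partial_3f\,dx_3 .$$

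Bessel's inequality gives

$$\overline{Q(\mathbf B)}\ge\frac{t^2}{12}Q(\langle\mathbf B\rangle). \tag{2.5}$$

If $\mathbf g\in H^1(D;\mathbb R^2)$ and $\mathbf g\cdot\mathbf e_\theta=0$ on $\partial D$, then $2\int\det\nabla\mathbf g=\oint|\mathbf g|^2$. Hence

$$\|\operatorname{sym}\nabla\mathbf g\|^2\ge\|\operatorname{div}\mathbf g\|^2-\oint|\mathbf g|^2, \tag{2.6}$$

with equality when $\mathbf g$ is a gradient.

We also use two rigidity theorems.

**(R1)** (Friesecke et al., 2002, Theorem 3.1.) For each $\mathbf g\in H^1(D;\mathbb R^2)$ there is a constant $\mathbf R_*\in SO(2)$ with $\|\nabla\mathbf g-\mathbf R_*\|\le C\|\operatorname{dist}(\nabla\mathbf g,SO(2))\|$.

**(R2)** (Friesecke et al., 2006, Theorem 6.) For $t\le1$ and $\mathbf y\in H^1(\Omega;\mathbb R^3)$ there are $\mathbf R:D\to SO(3)$ and $\tilde{\mathbf R}\in H^1(D;\mathbb R^{3\times3})$ such that, with $e^2=\overline{|\operatorname{Grad}\mathbf y-\mathbf R|^2}$,

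$$\|e\|^2+\|\mathbf R-\tilde{\mathbf R}\|^2+t^2\|\nabla\tilde{\mathbf R}\|^2\le\frac Ct\int_\Omega\operatorname{dist}^2(\operatorname{Grad}\mathbf y,SO(3)).$$

## 3 Growth induced deformation

### 3.1 Radial growth

#### 3.1.1 Principal solution

Let $\mathbf G=\operatorname{diag}(\lambda,1,1)$ in cylindrical components. Mehta et al. (2021) perturb the state $\mathbf F=\operatorname{diag}(1,1,\lambda)$. With a free upper face, its Cauchy stresses are $T_{rr}=2[\lambda^{-2}-\lambda^2]$ and $T_{\theta\theta}=2[1-\lambda^2]$. Thus

$$\partial_rT_{rr}+\frac{T_{rr}-T_{\theta\theta}}r=\frac{2[\lambda^{-2}-1]}r\ne0,$$

and this state is not in equilibrium for $\lambda>1$.

To find the correct state we use, **in Section 3.1 only**, the FvK model of (2.1) (Dervaux et al., 2009). With $t=2h$ and $\varepsilon=\lambda-1$, its energy per unit thickness is

$$\Psi[\mathbf v,w]=\int_DQ\big(\nabla\mathbf v+\tfrac12\nabla w\otimes\nabla w-\varepsilon\,\mathbf e_r\otimes\mathbf e_r\big)+\mathcal B[w],\qquad \mathcal B[w]=\int_D\frac{t^2}{12}Q(\nabla^2w)+\frac{t^2w^2}{3\ell_0^4}.$$

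Simple support means $\mathbf v\in H_0^1$ and $w\in H^2\cap H^1_0$.

The displacement $\mathbf v_0=\frac\varepsilon4r\log r\,\mathbf e_r$ produces the divergence-free stress

$$T_{rr}=\tfrac32\varepsilon[\log r-2],\qquad T_{\theta\theta}=\tfrac32\varepsilon[\log r-1].$$

This has the logarithmic singularity of a disclination (Seung and Nelson, 1988). Expanding $Q$ gives

$$\Psi[\mathbf v_0+\mathbf v,w]-\Psi[\mathbf v_0,0]=\int_DQ\big(\nabla\mathbf v+\tfrac12\nabla w\otimes\nabla w\big)+\mathcal B[w]-\tfrac32\varepsilon\,\mathcal M[w], \tag{3.1}$$

where

$$\mathcal M[w]=\int_D\Big[1+\log\frac1r\Big]|\nabla w|^2+w_r^2 .$$

The flat state is therefore a global minimiser up to $\varepsilon_{cr}=\frac23\min\mathcal B/\mathcal M$, and is linearly unstable beyond it. The minimum is attained because $H^2$ embeds compactly in $W^{1,4}$.

#### 3.1.2 Stability analysis

Put

$$q=1/\ell_0,\qquad \Lambda=\log q,\qquad \rho_*=\ell_0\sqrt\Lambda,\qquad \Lambda_*=\log(1/\rho_*)\ge\Lambda/2 .$$

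Normalise $\|\nabla w\|=1$, so that $\|w\|\le1$. Let $f=\Delta w+q^2w$, $K=\|f\|$ and $\omega=[K+1]\rho_*$. By (2.6),

$$\frac{\mathcal B}{\delta_0}=1+\frac1{2q^2}\Big[K^2-\frac12\oint w_r^2\Big]. \tag{3.2}$$

Rellich's identity and the relation $q^2\|w\|^2=1+\int fw$ give

$$\frac12\oint w_r^2=\int_Df\,rw_r+q^2\|w\|^2\le2K+1 .$$

Since $K^2-2K-1\ge\frac12[K+1]^2-6$, we obtain

$$\frac{\mathcal B}{\delta_0}\ge1+\frac{\omega^2}{4\Lambda}-3\ell_0^2. \tag{3.3}$$

Next we use a strip estimate of the type due to Agmon (1975). Let $\tilde w\in H^2(\mathbb R^2)$ and $g=\Delta\tilde w+q^2\tilde w$. The Fourier transform in $x_2$ gives $\partial_1^2\hat w+[q^2-k^2]\hat w=\hat g$.

For $|k|\le q$, integrate the derivative of $|\partial_1\hat w|^2+[q^2-k^2]|\hat w|^2$. For $|k|>q$, use $\|\partial_1^2\hat w\|_{L^2(\mathbb R)}\le\|\hat g\|_{L^2(\mathbb R)}$. Both cases yield

$$\sup_{x_1}|\partial_1\hat w|^2\le2\|\hat g\|_{L^2(\mathbb R)}\|\partial_1\hat w\|_{L^2(\mathbb R)}.$$

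We integrate this over $k$ and over $|x_1|<\rho$, and repeat with the coordinates exchanged. Take for $\tilde w$ the product of $w$ with a fixed cut-off equal to 1 on $r\le1/2$. The result is

$$\mu(\rho):=\int_{r<\rho}|\nabla w|^2\le\min\{1,\,C\omega\rho/\rho_*\}. \tag{3.4}$$

Because $\int\log(1/r)|\nabla w|^2=\int_0^1\mu(\rho)\,d\rho/\rho$, it follows that

$$\mathcal M\le\Lambda_*+\log\omega+C. \tag{3.5}$$

#### 3.1.3 Results and discussion

**Theorem 1.** *In the FvK model, the critical radial growth is*

$$\lambda_{cr}-1=\frac{4\sqrt{\beta h/27}}{\Lambda-\frac12\log\Lambda+O(1)},\qquad\Lambda=\log\frac1{\ell_0}.$$

*For every critical mode and every $L\ge2$, the fraction of $\int|\nabla w|^2$ lying outside $\rho_*/L<r<L\rho_*$ is at most $C/\log L$.*

*Proof.* By (3.3), $\Lambda_*\mathcal B/\delta_0\ge\Lambda_*+\omega^2/8-1$ and $\mathcal B\ge\delta_0/2$. With (3.5) this gives $\mathcal M\le[\Lambda_*+C]\mathcal B/\delta_0$.

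For the reverse bound, fix a nonzero $b_0\in C_c^\infty(0,1)$ and normalise $w=b_0(r/\rho_*)\cos qr$. Then $K\le C/\rho_*$, so (3.2) gives $\mathcal B\le\delta_0[1+C/\Lambda]$. Also $\mathcal M\ge\Lambda_*$. This proves the formula.

A critical mode therefore satisfies

$$\mathcal M\ge[\Lambda_*-C]\,\mathcal B/\delta_0\ge\Lambda_*-C+\omega^2/16 .$$

Comparison with (3.5) gives $\omega\le C$. By (3.4), $\mu(\rho_*/L)\le C/L$ and $\int\log_+(\rho_*/r)|\nabla w|^2\le C$. The lower bound on $\mathcal M$ then forces $\int\log_+(r/\rho_*)|\nabla w|^2\le C$. Chebyshev's inequality completes the proof. ∎

The instability thus occupies a central patch whose radius is of order $\sqrt\Lambda$ wavelengths.

### 3.2 Combined radial and circumferential growth

We return to the three-dimensional energy (2.1), with $\mathbf G=\operatorname{diag}(\lambda,\lambda,1)$. All thresholds below are close to 1, so it suffices to consider $1<\lambda\le2$.

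The flat state $\mathbf F=\operatorname{diag}(1,1,\lambda^2)$ occupies $\Omega=D\times(0,t)$ with $t=2h\lambda^2$. We use its points $\mathbf x$ as coordinates, and put

$$\ell=\frac t\tau=\lambda^2\ell_0,\qquad\vartheta=\frac\tau{\sqrt\ell}=\frac{\vartheta_0}\lambda,\qquad\delta=1-\lambda^{-6}.$$

A deformation $\mathbf y=\mathbf x+\mathbf u\in H^1(\Omega;\mathbb R^3)$ is *admissible* if $\det\operatorname{Grad}\mathbf y=1$ almost everywhere and

$$\bar{\mathbf u}=\mathbf 0\ \text{ on }\partial D,\qquad\mathbf u\cdot\mathbf e_\theta=0\ \text{ on }\partial D\times(0,t). \tag{3.6}$$

This is simple support: each edge fibre has a fixed centroid and may rotate about the tangent to the edge. All our test deformations are injective and equal the identity near the edge. The results therefore also hold for a clamped edge, and when interpenetration is forbidden.

Write $\bar{\mathbf u}=(\mathbf v,w)$, $\mathbf d=\langle\mathbf y\rangle$ and $u_3^0=u_3(\cdot,0)$. By (3.6), $\mathbf d\cdot\mathbf e_\theta=0$ on $\partial D$ and $\int\operatorname{div}\mathbf v=0$. Since $|\mathbf A|^2=\lambda^{-2}|\nabla\mathbf y|^2+\lambda^4|\partial_3\mathbf y|^2$, we have the exact identity

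$$\psi[\mathbf y]-\psi[\mathbf x]=\lambda^4t\,[\mathcal E-\delta\mathcal N], \tag{3.7}$$

where $\mathcal E=\mathcal E_b+\mathcal E_f$ and

$$\mathcal E_b=\frac1t\int_\Omega W(\operatorname{Grad}\mathbf y),\qquad\mathcal E_f=\frac{t^2}{3\ell^4}\|u_3^0\|^2,\qquad\mathcal N=\frac1t\int_\Omega|\nabla\mathbf u|^2 .$$

#### 3.2.1 Linear buckling analysis

Incremental fields satisfy $\operatorname{Div}\mathbf u=0$ and (3.6). By (2.4), the second variation is a positive multiple of $\mathcal E_2-\delta\mathcal N$, where

$$\mathcal E_2=\frac2t\int_\Omega|\operatorname{sym}\operatorname{Grad}\mathbf u|^2+\mathcal E_f .$$

Let $\lambda_{cr}$ be the infimum of the $\lambda$ at which it takes a negative value. Define $\lambda_m$ in the same way for fields of order $m$, whose cylindrical components are combinations of $\cos m\theta$ and $\sin m\theta$. Finally, put

$$\delta_q=\tfrac13t^2\,[q^2+\ell^{-4}q^{-2}],$$

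which equals $\delta_0$ at $q=1/\ell$.

*Lower bound.* Korn's inequality on cells of size $t$ gives a skew field $\mathbf K(x_1,x_2)$ with $t^{-1}\int_\Omega|\operatorname{Grad}\mathbf u-\mathbf K|^2\le C\mathcal E_2$. Also $\|\nabla\mathbf v\|^2\le2\|\operatorname{sym}\nabla\mathbf v\|^2$, because $\mathbf v\in H_0^1$. Taking moments, we find

$$\mathcal N\le\|\nabla w\|^2+C\mathcal E_2,\qquad\|\nabla w+\mathbf d'\|+t\|\nabla\mathbf d'\|+t^{-1}\|w-u_3^0\|\le C\mathcal E_2^{1/2}. \tag{3.8}$$

Let $X=\|\operatorname{div}\mathbf d'\|$, $Y=\|w\|$ and $V=\|\nabla w\|$. Integration by parts gives

$$V^2\le XY+C\mathcal E_2^{1/2}V. \tag{3.9}$$

Hence $V+\|\mathbf d'\|\le C\mathcal E_2^{1/2}/\tau$. The trace inequality

$$\oint|\mathbf d'|^2\le C\|\mathbf d'\|\,[\|\mathbf d'\|+\|\nabla\mathbf d'\|] \tag{3.10}$$

then shows that $t^2\oint|\mathbf d'|^2\le C\ell\mathcal E_2$. Combining this with (2.5), (2.6) and (3.8) yields

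$$\tfrac13t^2[X^2+\ell^{-4}Y^2]\le[1+C\ell+C\tau^2]\,\mathcal E_2 .$$

For a general field take $q=1/\ell$. A field of order $m$ has $mY\le V$, and for it we may take any $q$ between $1/\ell$ and $\max\{m,1/\ell\}$. In either case (3.9) gives

$$X^2+\ell^{-4}Y^2\ge2q^2XY-[q^4-\ell^{-4}]Y^2\ge[q^2+\ell^{-4}q^{-2}]V^2-Cq^2\mathcal E_2^{1/2}V .$$

Moreover $t^2q^2\mathcal E_2^{1/2}V\le Ctq\,[\mathcal E_2+\delta_qV^2]$. For small $tq$ we conclude that

$$\delta_q\,\mathcal N\le[1+C\ell+Ctq]\,\mathcal E_2. \tag{3.11}$$

*Upper bound.* For $\varphi\in C_c^\infty(D)$ and $\zeta=x_3-t/2$, the field

$$\mathbf u=\Big(-\zeta\nabla\varphi,\ \varphi+\tfrac12\big[\zeta^2-\tfrac14t^2\big]\Delta\varphi\Big)$$

is divergence-free. It satisfies

$$\mathcal E_2\le\tfrac13t^2\big[\|\Delta\varphi\|^2+\ell^{-4}\|\varphi\|^2\big]+Ct^4\|\nabla\Delta\varphi\|^2,\qquad\mathcal N^{1/2}\ge\|\nabla\varphi\|-Ct^2\|\nabla\Delta\varphi\| .$$

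Take $q=\max\{m,1/\ell\}$, $k^2=q^2-m^2$ and

$$\varphi=b_0\big([1-r]\sqrt q\big)\exp\big(i[kr+m\theta]\big).$$

Then $\|\nabla\varphi\|/q$ and $\|\Delta\varphi\|/q^2$ both equal $\|\varphi\|[1+O(q^{-1/2})]$, and $\|\nabla\Delta\varphi\|\le Cq^3\|\varphi\|$. So the real or the imaginary part of $\mathbf u$ is a nonzero field of order $m$ with

$$\mathcal E_2\le\delta_q\,[1+C\sqrt\ell+Ctq]\,\mathcal N. \tag{3.12}$$

#### 3.2.2 Finite-amplitude stability analysis

Let $\lambda_E$ be the infimum of the $\lambda$ at which some admissible deformation has less energy than the flat state. By (3.7), we need the least possible value of $\mathcal E/\mathcal N$. The next two lemmas are proved in Appendices A and B.

**Lemma 1.** *Every admissible deformation satisfies*

$$\delta_0\,\mathcal N\le\big[1+C\big[\ell^{1/2}+\vartheta^{1/6}+\vartheta\big]\big]\,\mathcal E \tag{3.13}$$

*and*

$$\mathcal N\le C\mathcal E/\delta_0+C\,\big|\{d_3<0\}\big|. \tag{3.14}$$

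**Lemma 2.** *Let $\vartheta\ge4$ and $\sigma=t/\sqrt\ell$. There is a smooth, injective, axisymmetric admissible deformation, equal to the identity near the edge, with*

$$\mathcal N\ge c\sigma,\qquad\mathcal E\le C[\sigma^2+\tau^4\sigma].$$

#### 3.2.3 Results and discussion

**Theorem 2.** *In three-dimensional elasticity,*

$$\lambda_{cr}-1=\sqrt{\beta h/27}\,\big[1+O(\ell_0^{1/2}+\tau)\big].$$

*There is $c_1>0$ such that, for $mh\le c_1$ and $\xi=\max\{1,m\ell_0\}$,*

$$\lambda_m-1=\sqrt{\beta h/27}\ \frac{\xi^2+\xi^{-2}}2\,\big[1+O(\ell_0^{1/2}+\tau\xi)\big].$$

*For $mh>c_1$, one has $\lambda_m-1\ge c$.*

*Proof.* With $q=\max\{m,1/\ell\}$, (3.12) first gives $\lambda_m-1\le C\tau^2\xi^2$. In this range, $\delta=6[\lambda-1]$ and $\delta_q=\frac13\tau^2[\xi^2+\xi^{-2}]$ up to relative errors $O(\tau^2\xi^2)$. The formula for $\lambda_m$ follows from (3.11), (3.12) and $\tau^2/9=\sqrt{\beta h/27}$. For $\lambda_{cr}$, use (3.11) with $q=1/\ell$ and (3.12) with $m=0$. For the last claim, use (3.11) with $q=c_1/h$. ∎

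The leading term is the classical buckling load of a plate on a foundation. All modes with $m\le1/\ell_0$ share it. For $1/\ell_0\ll m\ll1/h$, the threshold rises as $\frac29m^2h^2$. Thresholds therefore do not keep falling with $m$ in a thin plate. Comparison with Theorem 1 also shows that radial growth buckles a sufficiently thin plate first, at a growth strain smaller by a factor of about $4/\Lambda$.

Our main result is the following.

**Theorem 3.** *In three-dimensional finite elasticity:*

*(i) If $\vartheta_0\le1$, then*

$$\lambda_E-1=\sqrt{\beta h/27}\,\big[1+O(\ell_0^{1/2}+\vartheta_0^{1/6})\big].$$

*(ii) If $\beta\le h^{-3/7}$, then*

$$\boxed{\ \lambda_E-1\asymp\min\big\{(\beta h)^{1/2},\ \beta^{1/8}h^{5/8}\big\}.\ }$$

*The lower bound holds without the restriction on $\beta$.*

*(iii) If $\lambda-1\le c\sqrt{\beta h}$, then any deformation with less energy than the flat state is overturned, in the sense that $d_3<0$, on an area of at least $c\,\mathcal N>0$.*

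*Proof.* If $\mathcal E<\delta\mathcal N$, then (3.13) gives

$$6[\lambda-1]\ge\delta>\frac{\delta_0}{1+C[\ell_0^{1/2}+\vartheta_0^{1/6}+\vartheta_0]} .$$

Since $\delta_0/\vartheta_0\asymp\beta^{1/8}h^{5/8}$, this proves both lower bounds.

The test field in (3.12) is smooth, divergence-free and zero near the edge. Its flow for a short time $s$ is injective and admissible, with $\mathcal E=s^2\mathcal E_2[\mathbf u]+O(s^3)$ and $\mathcal N=s^2\mathcal N[\mathbf u]+O(s^3)$. So the upper bound for $\lambda_{cr}$ in Theorem 2 also holds for $\lambda_E$. As $\tau\le\vartheta_0$, this proves (i). It also proves (ii) when $\vartheta_0\le8$.

If $\vartheta_0>8$, Lemma 2 applies for all $\lambda\le2$, with $\sigma\asymp\beta^{1/8}h^{5/8}$. The condition $\beta\le h^{-3/7}$ gives $\tau^4\le C\sigma$, so $\mathcal E\le C\sigma\mathcal N$. The fold therefore has less energy than the flat state once $\lambda-1\ge C\beta^{1/8}h^{5/8}$.

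Part (iii) follows by inserting $\mathcal E<\delta\mathcal N$ in (3.14). ∎

For fixed $\beta$, Theorems 2 and 3 give

$$\frac{\lambda_E-1}{\lambda_{cr}-1}\asymp\Big[\frac h{\beta^3}\Big]^{1/8}\longrightarrow0\qquad(h\to0).$$

A thin plate is thus linearly stable, but not of least energy, over almost all of the interval $1<\lambda<\lambda_{cr}$.

The exponent comes from a simple balance. A ring fold that stores a radial length of order $\sigma$ gains $\delta\sigma$. It costs $\sigma^2$ in stretching and $t^2/\ell$ in its two turns. The ratio of cost to stored length is least at $\sigma=t/\sqrt\ell$. Lemma 1 shows that no other pattern improves on this by more than a constant factor.

FvK theory cannot detect the effect. An identity of the form (3.1) makes its two thresholds equal, and by (iii) the competing states must overturn.

## 4 Concluding remarks

For combined growth we have obtained from the three-dimensional energy both the linear threshold of each mode and the threshold of global minimality. The parameter $\beta^3/h$ decides whether they agree or whether folding is favoured first. For radial growth we have corrected the principal solution and found a logarithmically reduced threshold with a central mode.

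The results are asymptotic and the error constants have not been evaluated, so they give no numerical values for thick plates. Theorem 1 is proved only in the FvK model. The ring fold attains the optimal order, but we do not claim that it is a minimiser, and it relies on the Winkler law holding at finite displacement. The sharp constant in the folding regime remains open.

## A Appendix: Proof of Lemma 1

Put $a=\sqrt{\mathcal E}/\tau$. Then $\delta_0a^2=\frac23\mathcal E$ and $\|u_3^0\|\le\sqrt3\,\ell a$. Take $\mathbf R$, $\tilde{\mathbf R}$ and $e$ from (R2). By (2.3), $\|e\|\le C\tau a$.

Let $\mathbf n=\mathbf R\mathbf e_3$ and $\mathbf p=(R_{31},R_{32})$. The block $\mathbf R'$ has singular values $1$ and $|n_3|$, and determinant $n_3$. Hence

$$|\mathbf p|^2=|\mathbf n'|^2=1-n_3^2,\qquad\operatorname{dist}(\mathbf R',SO(2))=1-n_3 .$$

Taking thickness moments gives, pointwise on $D$,

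$$|\mathbf I+\nabla\mathbf v-\mathbf R'|+|\nabla w-\mathbf p|+|\mathbf d-\mathbf n|+t|\nabla\mathbf d|+t^{-1}\big|w-u_3^0+\tfrac t2[1-n_3]\big|\le Ce. \tag{A.1}$$

Moreover,

$$\mathcal N\le\|\nabla\mathbf v\|^2+\|\nabla w\|^2+\|e\|^2. \tag{A.2}$$

**Step 1: the slope.** For $f\in H^1(D)$ and $\mathbf g\in H^1(D;\mathbb R^2)$,

$$\|\mathbf g\|\le C\big[\ell^{-1}\|f\|+\ell\|\nabla\mathbf g\|+\|\nabla f-\mathbf g\|\big]. \tag{A.3}$$

To see this, let $\chi$ vanish on $\partial D$ and equal 1 for $r\le1-\ell$, with $|\nabla\chi|\le C/\ell$. Poincaré's inequality along radii gives $\|\mathbf g\|\le C[\|\chi\mathbf g\|+\ell\|\nabla\mathbf g\|]$. Also

$$\|\chi\mathbf g\|^2=\int\chi^2\mathbf g\cdot[\mathbf g-\nabla f]-\int f\operatorname{div}(\chi^2\mathbf g).$$

Young's inequality now yields (A.3).

Apply (A.3) to $f=w+\frac t2[1-d_3]$ and $\mathbf g=(\tilde R_{31},\tilde R_{32})$. By (A.1) and (R2), each term on the right is at most $Ca$. Therefore

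$$\|\mathbf p\|+\|\nabla w\|+\|\mathbf d'\|\le Ca,\qquad\|\nabla\mathbf d\|\le Ca/\ell. \tag{A.4}$$

Since $\nabla\mathbf v$ has zero mean, (R1) gives

$$\|\nabla\mathbf v\|\le C\|\operatorname{dist}(\mathbf I+\nabla\mathbf v,SO(2))\|. \tag{A.5}$$

This distance is at most $e+1-n_3$. Considering the signs of $n_3$ and $d_3$ shows that $1-n_3\le|\mathbf p|+Ce+2\cdot\mathbb 1_{\{d_3<0\}}$. With (A.2) and (A.4), this proves (3.14).

**Step 2: the steep or overturned set.** We control this set through the chords that meet it, an idea related to the two-well rigidity argument of Conti and Schweizer (2006).

On almost every chord of $D$ parallel to $\mathbf e_i$, $i=1,2$, the field $\bar{\mathbf u}$ vanishes at both ends. Since $|\partial_i\bar{\mathbf y}|\le1+e$,

$$\int_{\rm chord}|\partial_i\bar{\mathbf u}|^2=\int_{\rm chord}\big[|\partial_i\bar{\mathbf y}|^2-1\big]\le\int_{\rm chord}[2e+e^2]. \tag{A.6}$$

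Let $s=\min\{\frac12,\vartheta^{1/3}\}$, so that $s\ge\tau$. Define

$$\Sigma=\{|\mathbf d-\mathbf e_3|\ge s\},\qquad f=\min\big\{1,\big[2|\mathbf d-\mathbf e_3|/s-1\big]_+\big\}.$$

Let $m_i$ be the transverse measure of the family of chords parallel to $\mathbf e_i$ that meet $\Sigma$ in positive length. We claim that

$$m_i\le\frac{Ca^2}{s^2\ell}. \tag{A.7}$$

Consider a point where $0<f<1$. Either $|\mathbf d-\mathbf n|>s/4$, or $s/4\le|\mathbf n-\mathbf e_3|\le5/8$. In the second case $n_3>0$ and $|\mathbf n-\mathbf e_3|^2\le2|\mathbf p|^2$. In both cases $s\le C[e+|\mathbf p|]$. By (A.4), $|\{0<f<1\}|\le Ca^2/s^2$, and so

$$\int_D|\nabla f|\le\frac2s\|\nabla\mathbf d\|\,|\{0<f<1\}|^{1/2}\le\frac{Ca^2}{s^2\ell}.$$

Suppose first that $|\{f>0\}|\le\pi/2$. The Poincaré and trace inequalities in $W^{1,1}$ give $\oint f\le C\int|\nabla f|$. On almost every chord counted by $m_i$, the function $f$ reaches 1. Its end value plus its variation along the chord is thus at least 1. Integrating over these chords gives (A.7).

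Suppose instead that $|\{f>0\}|>\pi/2$. The vector $\mathbf n$ is the cross product of the first two columns of $\mathbf R$, so $|\mathbf d-\mathbf e_3|\le C[e+|\nabla\bar{\mathbf u}|]$. Integrating (A.6) over all chords gives $s^2\le C[\|e\|+\|e\|^2]$. Hence $\tau a\ge cs^2$ and $a^2/[s^2\ell]\ge c$. Then (A.7) follows from $m_i\le2$.

Integrating (A.6) over the chords that meet $\Sigma$, we now find

$$\int_\Sigma|\nabla\mathbf v|^2\le C[m_1+m_2]^{1/2}\|e\|+2\|e\|^2\le C\frac\vartheta s\,a^2 .$$

Outside $\Sigma$ there are two cases. If $|\mathbf d-\mathbf n|>s$, then $1-n_3\le|\mathbf n-\mathbf e_3|\le Ce$. Otherwise $|\mathbf n-\mathbf e_3|\le2s\le1$, and $1-n_3\le|\mathbf p|^2\le2s|\mathbf p|$.

The distance in (A.5) is therefore at most $|\nabla\mathbf v|$ on $\Sigma$, and at most $Ce+2s|\mathbf p|$ elsewhere. Thus

$$\|\nabla\mathbf v\|^2\le C[\vartheta/s+s^2]\,a^2\le C[\vartheta^{2/3}+\vartheta]\,a^2. \tag{A.8}$$

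Together with (A.2) and (A.4), this proves (3.13) for $\vartheta\ge1$.

**Step 3: the sharp constant.** Let $\vartheta\le1$ and $\eta=\vartheta^{1/6}$, so that $\tau\le\eta^6$. By (A.1) and (A.8), $\|\mathbf R'-\mathbf I\|\le C\eta^2a$. A rotation satisfies

$$|\mathbf R-\mathbf I|^2=2[3-\operatorname{tr}\mathbf R]\le C|\mathbf R'-\mathbf I|,\qquad\mathbf R+\mathbf R^T-2\mathbf I=-[\mathbf R-\mathbf I]^T[\mathbf R-\mathbf I].$$

The second relation gives $|\mathbf p+\mathbf n'|\le|\mathbf R-\mathbf I|^2$. Using (A.1), we obtain

$$\|\mathbf R-\mathbf I\|_4^2+\|\nabla w+\mathbf d'\|+t^{-1}\|w-u_3^0\|\le C\eta^2a. \tag{A.9}$$

Let $\phi=\max\{-\ell,\min\{w,\ell\}\}\in H_0^1(D)$. Since $\|w\|\le C\ell a$, the set $\{|w|\ge\ell\}$ has area at most $Ca^2$. The integral of $|\nabla w|^2$ over this set is at most $2\|e\|^2+Ca\|\mathbf p\|_4^2\le C\eta^2a^2$. Hence

$$\|\nabla w\|^2\le-\int_D\nabla\phi\cdot\mathbf d'+C\eta^2a^2. \tag{A.10}$$

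Solve $\Delta\Phi=\phi$ with $\Phi=0$ on $\partial D$, and put $\mathbf M=\frac12[\phi\mathbf I+\nabla^2\Phi]$. Then $\operatorname{div}\mathbf M=\nabla\phi$, and $M_{rr}=-\frac12\Phi_r$ on $\partial D$. By (2.6) and the $L^4$ elliptic estimate,

$$\|\nabla^2\Phi\|^2+\oint\Phi_r^2=\|\phi\|^2,\qquad\|\mathbf M\|_4\le C\|\phi\|_4\le C\ell a^{1/2}.$$

On $\partial D$ the vector $\mathbf d'$ is radial, and $\oint|\mathbf d'|^2\le Ca^2/\ell$ by (3.10) and (A.4). Therefore

$$-\int_D\nabla\phi\cdot\mathbf d'=\int_D\mathbf M:\nabla\mathbf d'+\frac12\oint d_r\Phi_r\le\int_D\mathbf M:\nabla\mathbf d'+C\sqrt\ell\,a^2. \tag{A.11}$$

Let $\mathbf H=\mathbf R^T\operatorname{Grad}\mathbf y-\mathbf I$ and $\mathbf H_0=\mathbf H\,\mathbb 1_{\{|\mathbf H|\le\eta\}}$, and set $\mathbf S=\langle\mathbf H_0\rangle'$. From (2.4), (2.5) and $W\ge0$,

$$\frac{t^2}{12}\int_DQ(\mathbf S)\le\mathcal E_b+C\eta\,\mathcal E. \tag{A.12}$$

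We have $\nabla\mathbf d'=[\mathbf R\langle\mathbf H\rangle]'$ and $|\mathbf H-\mathbf H_0|^{4/3}\le\eta^{-2/3}|\mathbf H|^2$. Hölder's inequality and (A.9) then give

$$\|\nabla\mathbf d'-\mathbf S\|_{4/3}\le\frac Ct\Big[\|\mathbf R-\mathbf I\|_4\|e\|+\eta^{-1/2}\|e\|^{3/2}\Big]\le\frac{C\eta\,a^{3/2}}\ell .$$

Replacing $\nabla\mathbf d'$ by $\mathbf S$ on the right of (A.11) thus costs at most $C\eta a^2$. Finally,

$$\int_D\mathbf M:\mathbf S\le\tfrac12\|\phi\|\big[\|\operatorname{tr}\mathbf S\|+\|\operatorname{sym}\mathbf S\|\big]\le\tfrac12\|w\|\Big[\int_DQ(\mathbf S)\Big]^{1/2}.$$

By (A.9) and (A.12), the right side is at most

$$\frac3{\tau^2}\sqrt{\mathcal E_f[\mathcal E_b+C\eta\mathcal E]}+C\eta a^2\le\frac{\mathcal E}{\delta_0}+C\eta a^2 .$$

Combining this with (A.2), (A.8), (A.10) and (A.11) gives $\mathcal N\le\mathcal E/\delta_0+C[\eta+\sqrt\ell]a^2$. This proves (3.13) for $\vartheta\le1$. ∎

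## B Appendix: Construction of the ring fold

We store length in overlapping layers, as in the large folds of Démery et al. (2014). Volume is preserved exactly by reparametrising the normal coordinate, a device used for plates by Conti and Dolzmann (2009). Note that $\sigma=\vartheta\ell\ge4\ell$ and that $\sigma=\tau\sqrt\ell$ is small. Put $g=10t\le\ell/2$.

**The meridian.** Fix a smooth non-increasing function $b$ with $b=1$ on $(-\infty,1]$ and $b=0$ on $[2,\infty)$. Let

$$f(\xi)=[\ell-g]\,b(\xi/\ell)+g\,b(\xi/2\sigma).$$

Fix also a convex U-shaped arc, of width at most 1, that smoothly joins two parallel half-lines a unit distance apart. In the meridian plane $(\varrho,z)$, let $\Gamma$ consist of five consecutive pieces:

1. the graph $z=-f(\frac12+\sigma-\varrho)$ for $0\le\varrho\le\frac12+\sigma$;
2. the U-arc scaled by $\ell$, bulging outwards and rising from $z=-\ell$ to $z=0$;
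3. the segment $z=0$, traversed from $\varrho=\frac12+\sigma$ back to $\varrho=\frac12$;
4. the U-arc scaled by $\ell$, bulging inwards and rising from $z=0$ to $z=\ell$;
5. the graph $z=f(\varrho-\frac12)$ for $\frac12\le\varrho\le1$.

This curve is smooth and has curvature at most $C/\ell$. Its length is $1+L$ with $2\sigma\le L\le C\sigma$.

Since $f\ge g$ on $[0,2\sigma]$, non-consecutive pieces are at least $g$ apart. The graphs are uniformly Lipschitz, and near each turn the curve is a scaled copy of one fixed shape. Hence two points at distance less than $g$ are joined by an arc of length at most $Ct$.

Let $\boldsymbol\nu$ be the unit normal of $\Gamma$ that equals $\mathbf e_3$ at the axis. The map $\Gamma+\zeta\boldsymbol\nu$ is injective for $|\zeta|\le2t$. Indeed, two normal segments that meet have base points at most $4t<g$ apart. These lie on an arc of length $Ct$, and distinct normals of such an arc cannot meet within distance $2t$, because $t/\ell$ is small.

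**The deformation.** Parametrise $\Gamma$ by arc length. Fix a smooth non-decreasing $\chi$ equal to 0 on $[0,\frac18]$ and to 1 on $[\frac78,1]$, and set

$$\boldsymbol\gamma(r)=(\gamma_\varrho,\gamma_z)=\Gamma(r+L\chi(r)).$$

Then $\boldsymbol\gamma=(r,0)$ on those two intervals. Both $|\partial_r\boldsymbol\gamma|$ and $\gamma_\varrho/r$ equal $1+O(\sigma)$. Their product $J$ satisfies $|\partial_rJ|\le C$.

Let $\kappa_1,\kappa_2$ be the meridional and hoop curvatures of the surface of revolution. Define the axisymmetric map $\mathbf y=\boldsymbol\gamma+\zeta\boldsymbol\nu$, where $\zeta(r,x_3)$ solves

$$J\int_0^\zeta[1-\kappa_1\xi][1-\kappa_2\xi]\,d\xi=x_3. \tag{B.1}$$

The solution is smooth, increases with $x_3$ and lies in $[0,2t]$. Hence $\mathbf y$ is injective, and it equals the identity near the axis and the edge.

In the orthonormal frames of the plate and of the surface, $\operatorname{Grad}\mathbf y$ is triangular. Its diagonal entries are

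$$|\partial_r\boldsymbol\gamma|\,[1-\kappa_1\zeta],\qquad\frac{\gamma_\varrho}r[1-\kappa_2\zeta],\qquad\partial_3\zeta,$$

and its only other nonzero entry is $\partial_r\zeta$. By (B.1), its determinant is 1.

**The energy.** Let $k=\sum_i\big[|\kappa_i|+\ell|\partial_r\kappa_i|\big]$. Then $k\le C/\ell$ on a set of radii of length $C\ell$. On a further set of length $C\sigma$ we have $k\le C\ell/\sigma^2$, and elsewhere $k=0$. Thus $\int_Dk^2\le C/\ell$.

Differentiating (B.1) gives $|\partial_r\zeta|\le Ct[1+k]$. Since $t\le\sigma$,

$$\operatorname{dist}(\operatorname{Grad}\mathbf y,SO(3))\le C[\sigma+tk].$$

This distance is small, so (2.4) gives

$$\mathcal E_b\le C[\sigma^2+t^2/\ell]\le C\sigma^2 .$$

The supported face has $|z|\le\ell$ on an area $C\ell$, has $|z|\le g$ on a further area $C\sigma$, and has $z=0$ elsewhere. Hence

$$\mathcal E_f\le C\frac{t^2}{\ell^4}[\ell^3+t^2\sigma]=C[\sigma^2+\tau^4\sigma].$$

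On the third piece, $\partial_r\mathbf y\cdot\mathbf e_r<0$, so $|\nabla\mathbf u|\ge1$ there. This piece comes from an annulus of area at least $c\sigma$. Therefore $\mathcal N\ge c\sigma$, which proves Lemma 2. ∎
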